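\documentclass[11pt,oneside,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\gr}{Gr}
\DeclareMathOperator{\KMS}{KMS}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Id}{Id}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\AAA}{\mathsf{A}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
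\setlist[enumerate]{label=\textup{(\arabic*)}}

\begin{document}

\title[KMS states for systems with large overlaps]{A short proof of the classification of KMS states for iterated function systems with large overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mampusti, Mundey and Seaton classified the KMS states for the gauge action on the Kajiwara--Watatani algebra of a contractive iterated function system with a finite Markov partition. They also showed that the critical state comes from a unique intrinsic Hutchinson measure. We give a short proof of their theorems. One elementary inequality for subinvariant measures locates the critical inverse temperature and yields both existence and uniqueness of the invariant measure. It replaces the Perron--Frobenius analysis of a reducible matrix and the contraction argument in a Monge--Kantorovich metric. The same proof covers systems satisfying the orbit escape condition of Izumi--Kajiwara--Watatani, which need not have a finite Markov partition.
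\end{abstract}

\maketitle

\section{Introduction}

When two maps of an iterated function system agree at a point, that point has fewer images than the system has maps. In this article we count each image once. For a system $\Gamma$ with attractor $\AA$, write $\Gamma y \coloneqq \{\gamma(y) \mid \gamma \in \Gamma\}$ and let
\begin{equation}\label{eq:LF}
La(y) \coloneqq \sum_{x \in \Gamma y} a(x), \qquad
F\mu(a) \coloneqq \int_\AA La \, d\mu, \qquad
\rho \coloneqq \lim_{n \to \infty} \|L^n 1\|_\infty^{1/n}.
\end{equation}
Thus $\rho$ is the growth rate of the largest number of $n$-step paths leaving a point. The function $La$ can be discontinuous when $a$ is continuous, so the usual Ruelle--Perron--Frobenius theorems do not apply to $L$.

Kajiwara and Watatani \cite{KW06} attached a $C^*$-algebra $\Oo_\Gamma$ to such a system. Work of Laca--Neshveyev \cite{LN04} and Izumi--Kajiwara--Watatani \cite{IKW07} turns the study of its $\KMS_\beta$ states into the study of measures with $F\mu \le e^\beta \mu$. The states were classified in \cite{IKW07} when there are finitely many coincidences and every orbit can escape them. De Castro \cite{deC23} extended this to generalised gauge actions using the theorem of Fan and Lau \cite{FL99}, and Mampusti \cite{Mam19} treated the open set condition. In all these cases $\rho = |\Gamma|$.

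Mampusti, Mundey and Seaton \cite{MMS26} recently reached systems whose maps agree on large sets, where $\rho$ can be smaller than $|\Gamma|$. We reprove their three main results in full. The first concerns their Markov partitions, which are generated from a fundamental partition $\Aa$ by a refinement operator $\Theta$ (see Section~\ref{sec:markov}).

\begin{mainthm}[{\cite[Theorem~1]{MMS26}}]\label{thm:markov}
For an iterated function system $(\AA,\Gamma)$, let $\Mm_\infty$ be the common refinement of $\Aa, \Theta(\Aa), \Theta^2(\Aa), \ldots$.
\begin{enumerate}
\item Among Borel partitions refining $\Aa$, the Markov ones are the fixed points of $\Theta$.
\item The partition $\Mm_\infty$ is Markov and is refined by all Markov partitions. Hence it is the only minimal one.
\item A finite Markov partition exists exactly when $\Mm_\infty$ is finite, and then $\Theta^k(\Aa) = \Mm_\infty$ for all large $k$.
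\end{enumerate}
\end{mainthm}

\begin{mainthm}[{Intrinsic Hutchinson measure; \cite[Theorem~2]{MMS26}}]\label{thm:measure}
Assume that $(\AA,\Gamma)$ is contractive and has a finite Markov partition.
\begin{enumerate}
\item\label{itm:eigen} Exactly one pair $(\mu_\infty,r)$, with $\mu_\infty$ a Borel probability measure and $r > 0$, satisfies $F\mu_\infty = r\mu_\infty$. For this pair $r = \rho$.
\item\label{itm:graph} The graph $E$ of $\Mm_\infty = \{M_i\}_{i \in I}$ has exactly one recurrent component $R$. The adjacency matrices $\AAA_E$ of $E$ and $\AAA_R$ of $E|_R$ both have spectral radius $\rho$. The masses $\mu_\infty(M_i)$ vanish for $i \notin R$, and for $i \in R$ they form the right Perron--Frobenius eigenvector of $\AAA_R$ with $1$-norm one.
\end{enumerate}
\end{mainthm}

The principal result is the following, in which $B_\Gamma \subseteq \AA^2$ is the branch set and $p_1$ is the first coordinate projection.

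\begin{mainthm}[{Classification of $\KMS$ states; \cite[Theorem~3]{MMS26}}]\label{thm:main}
Assume that $(\AA,\Gamma)$ is contractive, has a finite Markov partition, and contains two different maps. Then $\rho > 1$, and the gauge action on $\Oo_\Gamma$ has
\begin{enumerate}
\item no $\KMS_\beta$ state if $0 < \beta < \ln\rho$;
\item exactly one $\KMS_\beta$ state if $\beta = \ln\rho$, which has infinite type and restricts to $\mu_\infty$ on $C(\AA)$; and
\item only finite-type $\KMS_\beta$ states if $\beta > \ln\rho$. These are in bijection with the probability measures on $p_1(B_\Gamma)$, and the extreme ones correspond to the point masses.
\end{enumerate}
\end{mainthm}

The proof in \cite{MMS26} first analyses the graph $E$ and the subinvariant vectors of its reducible adjacency matrix, in order to determine the masses of the cells. It then puts a cellwise Monge--Kantorovich metric on the measures with these masses, proves that a power of $\rho^{-1}F$ contracts it, and identifies the weak-$*$ limit of the iterates. We know of no other proof.

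Our proof of Theorems~\ref{thm:measure}\ref{itm:eigen} and~\ref{thm:main} uses no graph, matrix, minimal partition or metric on measures. It rests on Lemma~\ref{lem:key}: if $\mu \ne 0$ and $F\mu \le e^\beta\mu$, then there is $c > 0$ such that
\[
c\,\|L^n a\|_\infty \le F^n\mu\big(a + \eps_n(a)\big)
\]
for all continuous $a \ge 0$, where $\eps_n(a) \to 0$ and $\eps_n(1) = 0$. Taking $a = 1$ shows that $\beta \ge \ln\rho$, and that at $\beta = \ln\rho$ the measures $\rho^{-n}F^n\mu$ decrease to a nonzero invariant measure. Taking general $a$ shows that each such $\mu$ dominates a positive multiple of that measure, which forces uniqueness. The statements about $E$ then follow from uniqueness.

The class of systems in Theorem~\ref{thm:main} does not contain the class treated in \cite{IKW07}, and \cite[Remark~5.20]{MMS26} suggests passing to countable partitions to cover both. We do not treat all countable partitions, but our argument covers both classes at almost no extra cost.

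\begin{mainthm}\label{thm:extension}
In Theorems~\ref{thm:measure}\ref{itm:eigen} and~\ref{thm:main}, the existence of a finite Markov partition can be weakened to the following: some finite union $Y$ of cells of a Markov partition is forward invariant and meets every forward orbit. In this case $\mu_\infty(Y) = 1$.
\end{mainthm}

Several ingredients have earlier sources. From \cite[Lemmas~3.5 and~5.14, Proposition~4.35]{MMS26} we take the lower semicontinuity of $La$, its use in weak-$*$ limits, and the idea of comparing path counts on a dense union of cells. Letting a normalised series approach its critical parameter goes back to Patterson \cite{Pat76} and is standard for $\KMS$ states (see, for example, \cite{LRRW14}). The decreasing limit is the one in \cite[Proposition~2.4]{LN04}. Proving uniqueness by domination and subtraction is classical for nonnegative matrices (cf.~\cite{VJ67,Sen06}), and uniform comparison of measures is familiar from the theory of Gibbs measures \cite{Bow75}. The argument for $\beta > \ln\rho$ is that of \cite{IKW07,deC23,MMS26}, and Theorem~\ref{thm:markov} is an instance of Moore's refinement of the states of an automaton \cite{Moo56}. Our contribution is Lemma~\ref{lem:key} and the deduction of the classification from it.

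\subsection*{Structure of the paper}
Section~\ref{sec:IFS} sets up notation. Section~\ref{sec:KW} treats the operators $L$ and $F$ and quotes the published reduction from $\KMS$ states to measures, on which \cite{MMS26} also relies. Section~\ref{sec:markov} proves Theorem~\ref{thm:markov}, and Section~\ref{sec:classification} proves the other three theorems. The heart of the paper is Subsection~\ref{subsec:infinite}. No proof uses a result of \cite{MMS26}.

\section{Iterated function systems and branch points}\label{sec:IFS}

\begin{dfn}
An \emph{iterated function system} $(\AA,\Gamma)$ consists of a nonempty compact metrisable space $\AA$ and a list $\Gamma = (\gamma_1,\ldots,\gamma_N)$ of continuous injections $\AA \to \AA$ whose images cover $\AA$. Repetitions are allowed. The system is \emph{contractive} if every $\gamma_k$ has Lipschitz constant less than $1$ for some compatible metric.
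\end{dfn}

For a word $w = w_1 \cdots w_n$ over $\{1,\ldots,N\}$, put $|w| \coloneqq n$ and $\gamma_w \coloneqq \gamma_{w_1} \circ \cdots \circ \gamma_{w_n}$. The empty word gives the identity. The \emph{forward orbit} of $y$ is the set of all points $\gamma_w(y)$. A set $Y$ is \emph{forward invariant} if $\gamma_k(Y) \subseteq Y$ for all $k$. For $a \in C(\AA)$ let
\[
\eps_n(a) \coloneqq \sup\big\{ |a(\gamma_w(y)) - a(\gamma_w(z))| : |w| = n,\ y,z \in \AA \big\}.
\]
Contractivity is used only through the next lemma.

\begin{lem}\label{lem:contractive}
In a contractive system, $\eps_n(a) \to 0$ for each $a \in C(\AA)$, and each nonempty open set contains $\gamma_w(\AA)$ for some word $w$.
\end{lem}
\begin{proof}
The sets $\gamma_w(\AA)$ with $|w| = n$ cover $\AA$, and their largest diameter tends to $0$. This gives the second claim, and with uniform continuity of $a$ it gives the first.
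\end{proof}

Let $\gr(\gamma_k) \coloneqq \{(\gamma_k(y),y) \mid y \in \AA\}$ and $\gr(\Gamma) \coloneqq \bigcup_k \gr(\gamma_k)$. The \emph{branch index} is the function $b \coloneqq \sum_k 1_{\gr(\gamma_k)}$ on $\gr(\Gamma)$, and the \emph{branch set} $B_\Gamma$ is its set of discontinuities. A finite sum of upper semicontinuous functions is continuous at a point only if every summand is. So $B_\Gamma = \bigcup_k \partial\gr(\gamma_k)$, with boundaries taken in $\gr(\Gamma)$. This set is compact. It contains the boundary of every intersection of the sets $\gr(\gamma_k)$, so it agrees with \cite[Definition~2.11]{MMS26}.

\section{Kajiwara--Watatani algebras and KMS states}\label{sec:KW}

\subsection{The Perron--Frobenius operator}
All measures are finite Borel measures on $\AA$, and they are positive unless stated otherwise. We write $\mu(a)$ for $\int a\,d\mu$ and $\mu|_Y$ for $\mu(\,\cdot \cap Y)$. By regularity, an inequality between measures can be tested on the cone $C(\AA)_+$ of nonnegative continuous functions.

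The sets $V_k \coloneqq \{y \mid \gamma_k(y) \ne \gamma_j(y) \text{ for all } j < k\}$ are open, and the operators in \eqref{eq:LF} are
\[
La = \sum_{k=1}^N 1_{V_k}\cdot(a \circ \gamma_k) \qquad \text{and} \qquad F\mu = \sum_{k=1}^N (\gamma_k)_*(\mu|_{V_k}).
\]
Thus $L$ is a positive operator on the bounded Borel functions, and \emph{it preserves the nonnegative lower semicontinuous ones}. Likewise $F$ is a positive operator on the signed measures with the total variation norm, and $F^n\mu(a) = \mu(L^n a)$. Positivity gives $\|F^n\| \le \|L^n\| = \|L^n 1\|_\infty$. Hence $\rho$ is the spectral radius of $L$, and
\begin{equation}\label{eq:rho}
1 \le \rho^n \le \|L^n 1\|_\infty \qquad (n \ge 0).
\end{equation}

Put $\beta_c \coloneqq \ln\rho$, and $F_\beta \coloneqq e^{-\beta}F$ for $\beta \in \RR$. For $\beta > \beta_c$ the series
\[
G_\beta \coloneqq \sum_{n=0}^\infty F_\beta^n = (\Id - F_\beta)^{-1}
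\]
converges in operator norm. A measure $\mu$ is \emph{$\beta$-subinvariant} if $F_\beta\mu \le \mu$. It has \emph{infinite type} if $F_\beta\mu = \mu$, and \emph{finite type} if $\mu = \sum_n F_\beta^n\tau$ for some measure $\tau$.

\begin{lem}\label{lem:subinvariant}
Let $\mu \ne 0$ be $\beta$-subinvariant and let $Y$ be a Borel set.
\begin{enumerate}
\item\label{itm:positive} If $Y$ meets every forward orbit, then $\mu(Y) > 0$. In a contractive system this applies to every nonempty open set.
\item\label{itm:restrict} If $Y$ is forward invariant, then $\mu|_Y$ is $\beta$-subinvariant.
\end{enumerate}
\end{lem}
\begin{proof}
In \ref{itm:positive}, the countably many sets $\gamma_w^{-1}(Y)$ cover $\AA$, so one of them has positive measure. Let $n = |w|$ for such a word $w$. Since $La \ge a \circ \gamma_k$ for $a \ge 0$,
\[
e^{n\beta}\mu(Y) \ge \mu(L^n 1_Y) \ge \mu(\gamma_w^{-1}(Y)) > 0.
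\]
Lemma~\ref{lem:contractive} gives the claim about open sets. In \ref{itm:restrict}, the measure $F_\beta(\mu|_Y)$ is concentrated on $Y$ and is at most $F_\beta\mu \le \mu$.
\end{proof}

\subsection{From KMS states to measures}
The space $X = C(\gr(\Gamma))$ is a $C^*$-correspondence over $C(\AA)$, with
\[
(a \cdot \xi \cdot a')(x,y) = a(x)\xi(x,y)a'(y), \qquad
\langle \xi \mid \eta\rangle(y) = \sum_{k=1}^N (\overline{\xi}\eta)(\gamma_k(y),y).
\]
Its Cuntz--Pimsner algebra is the \emph{Kajiwara--Watatani algebra} $\Oo_\Gamma$. The \emph{gauge action} fixes $C(\AA)$ and at time $t$ multiplies $X$ by $e^{it}$. The type of a $\KMS_\beta$ state means the type of its restriction to $C(\AA)$. We need one fact about this algebra.

\begin{thm}[{\cite[Theorems~2.1 and~2.5]{LN04}, \cite[Theorem~4.2 and Proposition~4.4]{IKW07}}]\label{thm:LN}
Let $(\AA,\Gamma)$ be an iterated function system and let $\beta > 0$. Restriction to $C(\AA)$ is an affine bijection from the $\KMS_\beta$ states for the gauge action on $\Oo_\Gamma$ onto the probability measures $\mu$ for which $\mu - F_\beta\mu$ is positive and concentrated on $p_1(B_\Gamma)$.
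\end{thm}

In detail, the conditions in \cite{LN04} are that the induced trace satisfies $\Tr_\mu(a) \le e^\beta\mu(a)$ for $a \ge 0$, with equality on the ideal $J$ of functions acting compactly on $X$. Section~4 of \cite{IKW07} allows any closed relation with surjective projections and boundedly finite fibres, and any weight $e \ge 1$ on it that makes the inner products continuous. It shows that $\Tr_\mu(a) = F\mu(a)$, and that $J$ consists of the functions vanishing on $p_1(D(e))$, where $D(e)$ is the set of discontinuities of $e$. Here $e = b$, so $D(e) = B_\Gamma$. We do not use the further identification in \cite{IKW07} of $D(e)$ with the set of all coincidences, which \cite{MMS26} observes can fail.

\section{Markov partitions}\label{sec:markov}

We call the members of a partition its \emph{cells}. Two points $y,z$ share a cell of the \emph{fundamental partition} $\Aa$ when the same pairs $(i,j)$ satisfy $\gamma_i(y) = \gamma_j(y)$ as satisfy $\gamma_i(z) = \gamma_j(z)$.

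\begin{dfn}[\cite{MMS26}]
A partition of $\AA$ into Borel sets is \emph{Markov} if
\begin{enumerate}[label=\textup{(M\arabic*)}]
\item\label{M1} it refines $\Aa$, and
\item\label{M2} each $\gamma_k$ maps each cell into a cell.
\end{enumerate}
It is \emph{minimal} if no strictly coarser partition is Markov.
\end{dfn}

\begin{lem}\label{lem:same_cell}
If $y$ and $z$ share a cell of a Markov partition, then
\[
L^n a(y) \le L^n\big(a + \eps_n(a)\big)(z)
\]
for all $n \ge 0$ and all real $a \in C(\AA)$.
\end{lem}
\begin{proof}
For each cell $M$ there is a set $W_n(M)$ of words of length $n$ such that
\[
L^n f = \sum_{w \in W_n(M)} f \circ \gamma_w \quad \text{on } M
\]
for all bounded Borel $f$. For $n = 1$ this follows from \ref{M1}. Inductively, take $W_{n+1}(M)$ to consist of the words $wk$ with $k \in W_1(M)$ and $w \in W_n(M')$, where $M'$ is the cell containing $\gamma_k(M)$. Now sum $a(\gamma_w(y)) \le a(\gamma_w(z)) + \eps_n(a)$ over $W_n(M)$.
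\end{proof}

The rest of this section is not needed for Theorem~\ref{thm:main}. For a Borel partition $\Mm$ refining $\Aa$, let $\Theta(\Mm)$ be the common refinement of $\Mm$ and its pullbacks $\gamma_1^{-1}(\Mm),\ldots,\gamma_N^{-1}(\Mm)$. This is the operator of \cite[Definition~4.12]{MMS26}, since maps that agree on a cell subdivide it in the same way. Consider the open sets
\[
U_{w,i,j} \coloneqq \{y \in \AA \mid \gamma_i(\gamma_w(y)) \ne \gamma_j(\gamma_w(y))\}.
\]
We have $\gamma_l^{-1}(U_{w,i,j}) = U_{wl,i,j}$. So by induction, two points share a cell of $\Theta^k(\Aa)$ exactly when they belong to the same sets $U_{w,i,j}$ with $|w| \le k$. Dropping the bound on $|w|$ describes $\Mm_\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:markov}]
Both \ref{M2} and the equation $\Theta(\Mm) = \Mm$ say that $\Mm$ refines each of its pullbacks, which proves (1).

The cells of $\Mm_\infty$ are countable intersections of open and closed sets, so they are Borel. Condition \ref{M1} is clear, and \ref{M2} follows from $\gamma_l^{-1}(U_{w,i,j}) = U_{wl,i,j}$. If $y,z$ share a cell of any Markov partition, then so do $\gamma_w(y),\gamma_w(z)$ for all $w$. By \ref{M1}, the points $y,z$ then belong to the same sets $U_{w,i,j}$. This proves (2) and the equivalence in (3). Finally, if $\Mm_\infty$ is finite, then finitely many of the sets $U_{w,i,j}$ separate its cells, so $\Theta^k(\Aa) = \Mm_\infty$ for large $k$.
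\end{proof}

\section{Classification of KMS states}\label{sec:classification}

\subsection{Infinite-type measures}\label{subsec:infinite}
Throughout this subsection $(\AA,\Gamma)$ is contractive.

\begin{lem}\label{lem:key}
Let $\mu \ne 0$ be a $\beta$-subinvariant measure that is concentrated on finitely many cells of a Markov partition, as is automatic when the partition is finite. Then there is $c > 0$ such that
\begin{equation}\label{eq:key}
c\,\|L^n a\|_\infty \le F^n\mu\big(a + \eps_n(a)\big)
\qquad \text{for all } a \in C(\AA)_+ \text{ and } n \ge 0.
\end{equation}
\end{lem}
\begin{proof}
Let $D$ be the union of the cells of positive measure, and let $c$ be the least of their measures. The complement of $D$ is null, so $D$ is dense by Lemma~\ref{lem:subinvariant}\ref{itm:positive}. If $y$ lies in a cell $M \subseteq D$, then integrating Lemma~\ref{lem:same_cell} over $z \in M$ gives
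\[
c\,L^n a(y) \le \int_M L^n\big(a + \eps_n(a)\big)\,d\mu \le F^n\mu\big(a + \eps_n(a)\big).
\]
Since $L^n a$ is lower semicontinuous, this upper bound passes from $D$ to its closure $\AA$.
\end{proof}

\begin{thm}\label{thm:critical}
Suppose that $(\AA,\Gamma)$ has a finite Markov partition. For $\beta < \beta_c$ there is no $\beta$-subinvariant probability measure. For $\beta = \beta_c$ there is exactly one, denoted $\mu_\infty$, and $F\mu_\infty = \rho\mu_\infty$.
\end{thm}
\begin{proof}
\emph{The lower bound.} Let $\mu \ne 0$ be $\beta$-subinvariant. By \eqref{eq:rho} and \eqref{eq:key} with $a = 1$,
\begin{equation}\label{eq:mass}
c\rho^n \le F^n\mu(1) \le e^{n\beta}\mu(1) \qquad (n \ge 0).
\end{equation}
Hence $\beta \ge \beta_c$.

\emph{Existence.} Fix $x \in \AA$. For $\beta > \beta_c$, the measure $G_\beta\delta_x = \delta_x + F_\beta G_\beta\delta_x$ is $\beta$-subinvariant. Let $\sigma_\beta$ be its normalisation, and choose $\beta_k \downarrow \beta_c$ so that $\sigma_{\beta_k}$ converges weak-$*$ to a probability measure $\sigma$. For $a \in C(\AA)_+$ the function $La$ is lower semicontinuous, so the Portmanteau Theorem gives
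\[
F\sigma(a) = \sigma(La) \le \liminf_k \sigma_{\beta_k}(La) \le \lim_k e^{\beta_k}\sigma_{\beta_k}(a) = \rho\,\sigma(a).
\]
Thus the measures $\rho^{-n}F^n\sigma$ decrease, and so converge in total variation. Their limit is fixed by $\rho^{-1}F$, and it is nonzero by \eqref{eq:mass} applied to $\sigma$. Let $\mu_\infty$ be its normalisation.

\emph{Uniqueness.} Let $\nu \ne 0$ be $\beta_c$-subinvariant, and let $c$ be its constant in \eqref{eq:key}. For $a \in C(\AA)_+$,
\[
c\,\mu_\infty(a) = c\rho^{-n}\mu_\infty(L^n a) \le \rho^{-n}F^n\nu\big(a + \eps_n(a)\big) \le \nu\big(a + \eps_n(a)\big) \longrightarrow \nu(a).
\]
So every such $\nu$ dominates a positive multiple of $\mu_\infty$. Now let $\mu$ be a $\beta_c$-subinvariant probability measure, and let $t \in [0,1]$ be the largest number with $t\mu_\infty \le \mu$. The measure $\mu - t\mu_\infty$ is $\beta_c$-subinvariant and dominates no positive multiple of $\mu_\infty$. It is therefore zero, and $\mu = \mu_\infty$.
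\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:measure}\ref{itm:eigen}]
Let $\mu$ be a probability measure with $F\mu = r\mu$. Then $r^n = \mu(L^n 1) \le \|L^n 1\|_\infty$, so $r \le \rho$. The claim now follows from Theorem~\ref{thm:critical}.
\end{proof}

\subsection{Finite-type measures and the classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $U \coloneqq \{y : |\Gamma y| \ge 2\}$ is open and nonempty, so Lemma~\ref{lem:subinvariant}\ref{itm:positive} gives $\rho = \mu_\infty(L1) \ge 1 + \mu_\infty(U) > 1$. Thus Theorem~\ref{thm:LN} applies at $\beta_c$. Parts (1) and (2) follow from it and Theorem~\ref{thm:critical}, since $\mu_\infty - F_{\beta_c}\mu_\infty = 0$.

Let $\beta > \beta_c$. The operator $G_\beta$ is positive and inverse to $\Id - F_\beta$. It therefore maps the cone of measures on $p_1(B_\Gamma)$ bijectively onto the cone of measures $\mu$ for which $\mu - F_\beta\mu$ is positive and concentrated on $p_1(B_\Gamma)$. By Theorem~\ref{thm:LN}, the $\KMS_\beta$ states have finite type, and
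\[
\tau \longmapsto \frac{G_\beta\tau}{(G_\beta\tau)(1)}
\]
is a bijection from the probability measures on $p_1(B_\Gamma)$ onto their restrictions to $C(\AA)$. A linear bijection of cones preserves extreme rays, so the extreme states correspond to the point masses.
\end{proof}

\subsection{The graph of the minimal partition}
Suppose that $\Mm_\infty = \{M_i\}_{i \in I}$ is finite. Its \emph{graph} $E$ has vertex set $I$. Each distinct restriction $\gamma_k|_{M_j}$ contributes an edge from $j$ to the vertex $i$ with $\gamma_k(M_j) \subseteq M_i$, and $\AAA_E(i,j)$ is the number of edges from $j$ to $i$. A \emph{recurrent component} is a nonempty set $R \subseteq I$ such that no edge leaves $R$ and the induced subgraph $E|_R$ is strongly connected.

We use the Perron--Frobenius Theorem in the following form \cite[Theorems~1.5 and~1.6]{Sen06}: an irreducible nonnegative matrix has exactly one nonnegative right eigenvector of $1$-norm one, and the corresponding eigenvalue is the spectral radius.

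\begin{proof}[Proof of Theorem~\ref{thm:measure}\ref{itm:graph}]
By \ref{M1} and \ref{M2}, $L1_{M_i} = \sum_j \AAA_E(i,j)1_{M_j}$. Integrating shows that $v \coloneqq (\mu_\infty(M_i))_{i \in I}$ satisfies $\AAA_E v = \rho v$. Iterating shows that $\|L^n 1\|_\infty$ is the largest column sum of $\AAA_E^n$, so $\AAA_E$ has spectral radius $\rho$.

Choose $k$ with $\Mm_\infty = \Theta^k(\Aa)$. Take a point $z$ that lies in as many as possible of the finitely many open sets $U_{w,i,j}$ with $|w| \le k$. By maximality, its cell $M_{i_0}$ is the intersection of those sets that contain $z$, so it is open. By Lemma~\ref{lem:contractive}, there is a path from every vertex to $i_0$. Hence the set $R$ of vertices reachable from $i_0$ is a recurrent component. It is the only one, because every recurrent component contains $i_0$.

The set $Y \coloneqq \bigcup_{i \in R} M_i$ is forward invariant and contains $M_{i_0}$. By Lemma~\ref{lem:subinvariant}, $\mu_\infty|_Y$ is nonzero and $\beta_c$-subinvariant. By Theorem~\ref{thm:critical} it is a multiple of $\mu_\infty$, so $\mu_\infty(Y) = 1$. Thus $v$ vanishes off $R$ and $\AAA_R(v|_R) = \rho\,v|_R$. Since $\AAA_R$ is irreducible, the Perron--Frobenius Theorem completes the proof.
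\end{proof}

\subsection{Infinite Markov partitions}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
The proofs of Theorems~\ref{thm:critical}, \ref{thm:measure}\ref{itm:eigen} and~\ref{thm:main} used the finite partition only to obtain \eqref{eq:key} for each nonzero subinvariant measure $\mu$. Under the weaker hypothesis, Lemma~\ref{lem:subinvariant} shows that $\mu|_Y$ is nonzero and subinvariant. Lemma~\ref{lem:key} then gives \eqref{eq:key} for $\mu|_Y$, and hence for the larger measure $\mu$. Finally, $\mu_\infty|_Y$ is a nonzero multiple of $\mu_\infty$ by uniqueness, so $\mu_\infty(Y) = 1$.
\end{proof}

Let $C$ be the set of points at which $\gamma_i$ and $\gamma_j$ agree for some $i \ne j$, and let $Y_0$ be the set of points whose forward orbit avoids $C$. The \emph{orbit escape condition} of \cite{IKW07,deC23} says that every forward orbit meets $Y_0$. In a contractive system it follows from the open set condition \cite{Hut81}: the witnessing open set is forward invariant and misses $C$, so it lies in $Y_0$, and Lemma~\ref{lem:contractive} applies. We thus recover the classifications for these systems in \cite[Theorem~6.6]{IKW07} and \cite{Mam19}, with no assumption on the size of $C$.

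\begin{cor}\label{cor:escape}
Suppose that a contractive system with $N \ge 2$ maps satisfies the orbit escape condition. Then the conclusions of Theorem~\ref{thm:main} hold with $\rho = N$, and $\mu_\infty$ is the Hutchinson measure with equal weights.
\end{cor}
\begin{proof}
The set $Y_0$ is the intersection of all the sets $U_{w,i,j}$ with $i \ne j$, so it is a single cell of $\Mm_\infty$. It is forward invariant, so Theorem~\ref{thm:extension} applies and $\mu_\infty(Y_0) = 1$. Since $Y_0 \subseteq V_k$ for all $k$, we have $\rho\mu_\infty = \sum_k (\gamma_k)_*\mu_\infty$. Comparing total masses gives $\rho = N$, and the equation becomes the one defining Hutchinson's measure \cite[\S~4]{Hut81}.
\end{proof}

\begin{example}
Let $\Gamma$ be the system on $[0,1]$ from \cite[Example~2.13]{MMS26}, which has a finite Markov partition but fails the orbit escape condition. Let $\Gamma'$ be the system from \cite[Examples~4.18 and~5.19]{MMS26}, for which the opposite is true. The product maps $\gamma \times \gamma'$ form a contractive system on $[0,1]^2$ that inherits both failures. However, products of cells form a Markov partition for it, and $[0,1] \times Y_0'$ satisfies the hypothesis of Theorem~\ref{thm:extension}, where $Y_0'$ is the set $Y_0$ for $\Gamma'$. So the classification holds for this system too.
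\end{example}

\begin{thebibliography}{LRRW14}

\bibitem[Bow75]{Bow75}
R.~Bowen, \emph{Equilibrium states and the ergodic theory of Anosov diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

\bibitem[deC23]{deC23}
G.~G. de~Castro, \emph{KMS states for generalized gauge actions on $C^*$-algebras associated with self-similar sets}, Ergodic Theory Dynam. Systems \textbf{43} (2023); arXiv:2109.03050.

\bibitem[FL99]{FL99}
A.~H. Fan and K.-S. Lau, \emph{Iterated function system and Ruelle operator}, J. Math. Anal. Appl. \textbf{231} (1999), 319--344.

\bibitem[Hut81]{Hut81}
J.~E. Hutchinson, \emph{Fractals and self-similarity}, Indiana Univ. Math. J. \textbf{30} (1981), 713--747.

\bibitem[IKW07]{IKW07}
M.~Izumi, T.~Kajiwara and Y.~Watatani, \emph{KMS states and branched points}, Ergodic Theory Dynam. Systems \textbf{27} (2007), 1887--1918; arXiv:math/0603592.

\bibitem[KW06]{KW06}
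T.~Kajiwara and Y.~Watatani, \emph{$C^*$-algebras associated with self-similar sets}, J. Operator Theory \textbf{56} (2006), 225--247.

\bibitem[LN04]{LN04}
M.~Laca and S.~Neshveyev, \emph{KMS states of quasi-free dynamics on Pimsner algebras}, J. Funct. Anal. \textbf{211} (2004), 457--482; arXiv:math/0304435.

\bibitem[LRRW14]{LRRW14}
M.~Laca, I.~Raeburn, J.~Ramagge and M.~F. Whittaker, \emph{Equilibrium states on the Cuntz--Pimsner algebras of self-similar actions}, J. Funct. Anal. \textbf{266} (2014), 6619--6661.

\bibitem[Mam19]{Mam19}
M.~Mampusti, PhD thesis, 2019; results as reported in \cite{MMS26}.

\bibitem[MMS26]{MMS26}
M.~Mampusti, A.~Mundey and N.~Seaton, \emph{Intrinsic Hutchinson measures and KMS states for iterated function systems with large overlaps}, preprint (2026), arXiv:2610.09741.

\bibitem[Moo56]{Moo56}
E.~F. Moore, \emph{Gedanken-experiments on sequential machines}, Automata Studies, Ann. of Math. Stud. 34, Princeton Univ. Press, 1956, 129--153.

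\bibitem[Pat76]{Pat76}
S.~J. Patterson, \emph{The limit set of a Fuchsian group}, Acta Math. \textbf{136} (1976), 241--273.

\bibitem[Sen06]{Sen06}
E.~Seneta, \emph{Non-negative matrices and Markov chains}, Springer, 2006.

\bibitem[VJ67]{VJ67}
D.~Vere-Jones, \emph{Ergodic properties of nonnegative matrices. I}, Pacific J. Math. \textbf{22} (1967), 361--386.

\end{thebibliography}

\end{document}
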